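\documentclass{amsart}
\usepackage{tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\LL{{\mathcal L}}
\newcommand\RR{{\mathcal R}}

\begin{document}

\title[Brunnian links, meridians and finite type invariants]{Brunnian
links, meridians and Goussarov-Vassiliev finite type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, elementary proof of Habiro's theorem that, for
  $n\ge2$, Goussarov-Vassiliev invariants of degree $<2n$ take the same
  values on an $(n+1)$-component Brunnian link in a connected, oriented
  $3$-manifold as on the unlink.  The proof uses only inclusion-exclusion
  and the sliding of meridians.  A separate argument with pure braids
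  recovers the $C_n$-triviality of such a link for $n\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

The finite type invariants of Goussarov \cite{G} and Vassiliev \cite{V}
are defined by iterating crossing changes.  Let $M$ be a connected,
oriented $3$-manifold, and let $\LL$ be the set of isotopy classes of
oriented, ordered links in $M$.  Resolving singular links with $k$ double
points gives the $k$th term of a filtration
\begin{equation*}
  \Z\LL=J_0\supset J_1\supset J_2\supset\cdots,
\end{equation*}
and an invariant with values in an abelian group has degree $<k$ when it
kills $J_k$.  A geometric counterpart of this filtration is the
$C_k$-equivalence of Goussarov \cite{G2} and Habiro \cite{H}, generated by
band sums with Milnor's $(k+1)$-component link.  For knots in $S^3$ the two
notions carry the same information \cite{G2,H}.

For links they do not, as one sees from {\em Brunnian} links, those whose
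proper sublinks are all unlinks.  Habiro proved the following two theorems.

\begin{theorem}[{\cite[Theorem 2]{Hb}}]
  \label{thm:C}
  If $n\ge1$, then any Brunnian link in $M$ with $n+1$ components is
  $C_n$-equivalent to the unlink.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{Hb}}]
  \label{thm:J}
  If $n\ge2$, then any Brunnian link $L$ in $M$ with $n+1$ components
  satisfies $L-U\in J_{2n}$, where $U$ is the $(n+1)$-component unlink.
  Thus $L$ and $U$ have the same invariants of degree $<2n$ with values in
  any abelian group.
\end{theorem}

The only earlier proof of Theorem \ref{thm:J} in this generality known to
us is that of \cite{Hb}, and the extensions in \cite{HM,MSY} rely on its
arguments.  It first establishes a refinement of Theorem \ref{thm:C}, then
puts a forest of claspers into a normal form by a second induction, and
finally estimates each tree by a third induction, the Monopoly Lemma.

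Our main purpose is to prove Theorem \ref{thm:J} directly from the
definition of $J_k$, with no claspers, no induction and no appeal to
Theorem \ref{thm:C}.  Draw $n$ of the components as rings around strands of
the remaining component $K$, and expand each ring by inclusion-exclusion
over the strands it encloses.  The terms involving two or more strands
already have two double points.  In a term involving one strand, the ring
is a meridian of $K$, so only its sign matters.  The two signs occur equally
often, and a pair of opposite terms is a single term with two double
points.  Each of the $n$ rings therefore contributes two.

This picture of a Brunnian link appears in Stanford's paper \cite{S}, where
changing sets of crossings gives the bound $n$ in place of $2n$ in $S^3$
(see also Taniyama \cite{T}).  Przytycki and Taniyama \cite{PT} used
crossings between distinct components to study the HOMFLYPT polynomial of
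Brunnian links.  That a component which is clasped only once should yield
an extra degree is the idea behind Habiro's Monopoly Lemma.  What we add is
the observation that this gain can be obtained on the link itself, by
pairing opposite meridians.

We also give a short proof of Theorem \ref{thm:C}.  It splits off one
component at a time, as do the proofs of Habiro \cite{Hb} and, for $M=S^3$,
of Miyazawa and Yasuhara \cite{MY}, but it carries along a single pure braid
in place of a forest of claspers.  The refinement to $C_n^a$-equivalence in
\cite{Hb} is neither used nor reproved.  The proof of Theorem \ref{thm:J}
consists of Sections \ref{sec:prelim} and \ref{sec:J} and is independent of
Section \ref{sec:C}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}
The manifold $M$ may be noncompact and may have boundary.  Links lie in its
interior.  An {\em unlink} is a link whose components bound disjoint disks.
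Since $M$ is connected, an unlink is determined up to isotopy by its number
of components.  A component is {\em split} if it bounds a disk that misses
the rest of the link.  Such a disk can be shrunk to a small one, so adding
split components to an unlink gives an unlink.

\subsection{Rings}
\label{sec:rings}
From now on $L=K\cup L_1\cup\dots\cup L_n$ is a Brunnian link in $M$, with
$n\ge1$.  Choose disjoint disks $D_1,\dots,D_n$ bounded by $L_1,\dots,L_n$
and transverse to $K$, and thicken them to disjoint balls $B_1,\dots,B_n$.
In $B_i$ the link looks as in Figure \ref{fig:ring}.  There are $m$ parallel
strands of $K$, one for each point of $K\cap D_i$, and $L_i$ passes under
the $j$th strand at a crossing $a_j$ and over it at a crossing $b_j$.  We
suppress the dependence of $m$, $a_j$ and $b_j$ on $i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \draw[thick] (2.4,0) arc (0:180:2.4 and 0.5);
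  \foreach \x/\j in {-1.35/1,-0.45/2,0.45/3,1.35/4}{
    \draw[white,line width=5pt] (\x,0.1)--(\x,1.1);
    \draw[thick] (\x,-1.1)--(\x,1.1);
    \node at (\x+0.3,0.72) {$a_{\j}$};
    \node at (\x+0.3,-0.76) {$b_{\j}$};
  }
  \draw[white,line width=5pt] (210:2.4 and 0.5) arc (210:330:2.4 and 0.5);
  \draw[thick] (-2.4,0) arc (180:360:2.4 and 0.5);
  \node at (2.8,0) {$L_i$};
  \node at (-1.7,1.0) {$K$};
\end{tikzpicture}
\caption{The link in the ball $B_i$ ($m=4$).}
\label{fig:ring}
\end{figure}

For a set $S$ of these $2m$ crossings, let $R_i(S)\subset B_i$ be the circle
with the same oriented projection as $L_i$ that passes under $K$ at the
crossings in $S$ and over $K$ at the others.  We call these circles
{\em rings}.  Thus $L_i=R_i(A)$, where $A=\{a_1,\dots,a_m\}$.

The ring $O_i=R_i(\emptyset)$ bounds a disk in $B_i\setminus K$.  Since the
proper sublinks of $L$ are unlinks, it follows that
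\begin{equation}
  \label{eq:split}
  \text{replacing one or more of the $L_i$ by the corresponding $O_i$
  turns $L$ into $U$.}
\end{equation}

\section{Brunnian links and pure braid commutators}
\label{sec:C}

\subsection{Insertion of pure braids}
A {\em box} for a link $V$ is an embedded cylinder
$E\times[0,1]\subset\operatorname{int}M$, with $E$ a disk, that meets $V$ in
$P\times[0,1]$ for a finite set $P\subset\operatorname{int}E$.  The strands
may be oriented in either direction.  For a pure braid $\beta$ on $P$, let
$V^\beta$ be the result of replacing $P\times[0,1]$ by $\beta$.  Products of
braids are read upwards, so that $V^{\beta\gamma}=(V^\gamma)^\beta$, with
$\gamma$ in the upper half of the box and $\beta$ in the lower half.

Write $\Gamma_1\supset\Gamma_2\supset\cdots$ for the lower central series of
the pure braid group of the box, $\Gamma_1$ being the whole group.  We use
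one standard fact \cite[\S5.3, Proposition 5.10]{H}:
\begin{equation}
  \label{eq:dictionary}
  \text{if $\beta\in\Gamma_k$, then $V^\beta$ is $C_k$-equivalent to $V$.}
\end{equation}
In fact such insertions generate $C_k$-equivalence \cite[\S5.3]{H}, so they
may equally be taken as its definition.

\subsection{Proof of Theorem \ref{thm:C}}
The next lemma says that a component can be pulled off a braid by
conjugating the braid.

\begin{lemma}
  \label{lem:conj}
  Let $V=W\cup O$ be a link with a split component $O$, and let $\beta$ be a
  pure braid in a box disjoint from $O$.  After an isotopy which changes
  neither $V$ nor $V^\beta$ up to equivalence, the box can be enlarged by
  adding strands of $O$ so that, for some pure braid $\alpha$ in the larger
  box, $V^{\alpha\beta\alpha^{-1}}$ is the union of $W^\beta$ and a split
  component.
\end{lemma}

\begin{proof}
  Let $D$ be a disk bounded by $O$ and disjoint from $W$.  Take coordinates
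  $(x,y,z)$ on the box $B=E\times[0,1]$ with $E=[-1,1]^2$ and
  $P\subset\{y=0\}$.  Make $D$ transverse to the arc $\{y=0,\ z=1/2\}$, and
  shrink $B$ towards this arc.  We may then assume that $B$ lies in a box
  $B'=E'\times[0,1]$, $E'=[-3,3]^2$, which has the same strands and meets
  $D$ in finitely many walls $\{x=t_j\}$, with $|t_j|<1$.

  Join $O$ to the edges $\{y=-3\}$ of the walls by disjoint arcs in $D$
  outside the walls.  Push $O$ along these arcs, shrinking $D$, until $D$
  meets $B'$ in the rectangles $\{x=t_j,\ y\ge-2\}$ and $O$ meets $B'$ in the
  vertical strands over the points $q_j=(t_j,-2)$.  This isotopy misses
  $W\cup B$.

  Let $\sigma$ be the motion of points that fixes $P$ and moves each $q_j$
  straight to $(t_j,2)$.  Let $\tau$ be any motion within $E'\setminus E$
  that returns each of these points to its starting place, and put
  $\alpha=\sigma\tau$.  Since $\beta$ is supported in $E$, we have
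  $\alpha\beta\alpha^{-1}=\sigma\beta\sigma^{-1}$.  In the latter braid the
  strands of $O$ stay in the walls, and they lie at $y=2$ on the levels
  occupied by $\beta$.  The new component therefore bounds a subdisk of $D$
  which on those levels meets $B'$ only in $\{y\ge2\}$.  This subdisk misses
  $W^\beta$.
\end{proof}

By \eqref{eq:dictionary}, the case $k=n$ of the following proposition
proves Theorem \ref{thm:C}.

\begin{proposition}
  For $1\le k\le n$, there are an unlink $V=V_0\cup\dots\cup V_n$, a box for
  $V$ that misses $V_i$ for all $i>k$, and a braid $\beta\in\Gamma_k$ such
  that $L$ is isotopic to $V^\beta$.
\end{proposition}

\begin{proof}
  For $k=1$, obtain $V$ from $L$ by replacing $L_1$ with $O_1$.  This is an
  unlink by \eqref{eq:split}.  We recover $L$ by inserting, inside $B_1$, the
  pure braid in which one strand of $O_1$ travels once around the $m$
  strands of $K$.

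  Suppose that $L=V^\beta$ as in the statement, with $k<n$.  Apply Lemma
  \ref{lem:conj} with $O=V_{k+1}$.  Here $W^\beta=L\setminus L_{k+1}$ is an
  unlink, and hence so is $V'=V^{\alpha\beta\alpha^{-1}}$.  With
  $[\beta,\alpha]=\beta\alpha\beta^{-1}\alpha^{-1}$, we have
  \begin{equation*}
    L=V^\beta=V^{[\beta,\alpha]\,\alpha\beta\alpha^{-1}}
     =(V')^{[\beta,\alpha]}.
  \end{equation*}
  Adding trivial strands is a homomorphism of pure braid groups, so
  $\beta\in\Gamma_k$ in the larger box, and $[\beta,\alpha]\in\Gamma_{k+1}$.
  This box misses $V'_i$ for $i>k+1$, as required.
\end{proof}

\section{Brunnian links and the Goussarov-Vassiliev filtration}
\label{sec:J}

\subsection{Alternating sums of rings}
By definition, $J_k$ is spanned by the alternating sums of the $2^k$
resolutions of singular links with $k$ double points.  Up to sign, these
are the alternating sums obtained by changing $k$ chosen crossings of a
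link in all possible ways.

We use the notation of Section \ref{sec:rings}.  Let $\RR_i$ be the free
abelian group on the rings $R_i(S)$.  Choosing one ring in each ball and
adding $K$ gives a link, and this extends to a multilinear map
\begin{equation*}
  \langle\,\cdot\,,\dots,\cdot\,\rangle\colon
  \RR_1\times\dots\times\RR_n\longrightarrow\Z\LL.
\end{equation*}
For $x,y\in\RR_i$, write $x\equiv y$ if this map vanishes whenever its $i$th
argument is $x-y$.

For a set $S$ of crossings in $B_i$, put
\begin{equation*}
  [S]=\sum_{T\subset S}(-1)^{|S|-|T|}R_i(T)\in\RR_i.
\end{equation*}
This is the alternating sum over changes of the crossings in $S$.  Hence,
if $S_i$ is a set of crossings in $B_i$ for each $i$, then
\begin{equation}
  \label{eq:degree}
  \langle[S_1],\dots,[S_n]\rangle\in J_{|S_1|+\dots+|S_n|}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:J}}

\begin{lemma}
  \label{lem:ring}
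  If $n\ge2$, then for each $i$ the element $L_i-O_i\in\RR_i$ is congruent to
  an integral linear combination of elements $[S]$ with $|S|\ge2$.
\end{lemma}

\begin{proof}
  We may assume $m>0$, since otherwise $L_i=O_i$.  Inclusion-exclusion gives
  $R_i(A)=\sum_{S\subset A}[S]$, that is,
  \begin{equation}
    \label{eq:expand}
    L_i-O_i=\sum_{j=1}^m\bigl(R_i(\{a_j\})-O_i\bigr)
      +\sum_{S\subset A,\ |S|\ge2}[S].
  \end{equation}
  Only the first sum needs attention.

  Let $\epsilon_j=\pm1$ be the sign with which the $j$th strand crosses
  $D_i$.  As $n\ge2$, the sublink $K\cup L_i$ is an unlink.  So $K$ bounds a
  disk disjoint from $\partial D_i$, and its algebraic intersection number
  with $D_i$ is zero.  Thus each sign occurs $m/2$ times.

  The ring $R_i(\{a_j\})$ lies above every strand but the $j$th, so it
  shrinks in $B_i\setminus K$ to a small meridian of $K$, of sign
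  $\epsilon_j$.  In the same way $R_i(\{b_j\})$ shrinks to a meridian of sign
  $-\epsilon_j$.  A sufficiently small meridian can be slid all the way
  along $K$ without meeting the rings chosen in the other balls, whatever
  they are.  Therefore {\em two rings in $B_i$ which are meridians of the
  same sign are congruent}.  Since $R_i(\{a_1\})$ and $R_i(\{b_1\})$ are
  meridians of opposite signs, we obtain
  \begin{equation*}
    \sum_{j=1}^m\bigl(R_i(\{a_j\})-O_i\bigr)
    \equiv\frac m2\bigl(R_i(\{a_1\})+R_i(\{b_1\})-2O_i\bigr).
  \end{equation*}

  Finally, $R_i(\{a_1,b_1\})$ lies below the first strand and above all the
  others.  It bounds a disk in $B_i\setminus K$, and so is congruent to
  $O_i$.  Hence
  \begin{equation*}
    [\{a_1,b_1\}]\equiv 2O_i-R_i(\{a_1\})-R_i(\{b_1\}),
  \end{equation*}
  and the first sum in \eqref{eq:expand} is congruent to
  $-\frac m2[\{a_1,b_1\}]$.  The coefficient is an integer because $m$ is
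  even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
  Expand $\langle L_1-O_1,\dots,L_n-O_n\rangle$ by multilinearity.  One term
  is $L$.  By \eqref{eq:split}, each of the other $2^n-1$ terms is $\pm U$,
  and their signs add up to $(1-1)^n-1=-1$.  Thus
  \begin{equation*}
    L-U=\langle L_1-O_1,\dots,L_n-O_n\rangle.
  \end{equation*}
  Applying Lemma \ref{lem:ring} to each argument in turn, we express the
  right-hand side as an integral linear combination of elements
  $\langle[S_1],\dots,[S_n]\rangle$ with $|S_i|\ge2$ for every $i$.  By
  \eqref{eq:degree}, each of these lies in $J_{2n}$.
\end{proof}

\subsection{Remarks}

\begin{remark}
  The hypothesis $n\ge2$ served only to make the intersection numbers of $K$
  with the disks $D_i$ vanish.  The proof therefore covers $n=1$ when this
  number is zero, while the Hopf link shows that some such condition is
  needed.  The bound $2n$ is sharp in $S^3$, as Milnor's links show; see
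  \cite[\S1]{HM}.
\end{remark}

\begin{remark}
  The proof expresses $L-U$ explicitly in terms of singular links in which
  every double point joins $K$ to another component, and each of the other
  components carries at least two double points.  In particular, Theorem
  \ref{thm:J} remains true for the smaller filtration generated by double
  points between distinct components.
\end{remark}

\end{document}
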